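\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cL{{\mathcal L}}
\def\St{{\rm St}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[The trigonometric moment problem]{On trigonometric polynomials orthogonal to all powers of a given trigonometric polynomial on a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The polynomial moment problem of M.~Briskin, J.-P.~Fran\c coise and Y.~Yomdin \cite{bfy} asks, for a polynomial $P$ and points $a\ne b$, which polynomials $Q$ satisfy $\int_a^bP^i\,dQ=0$ for all $i\ge0$. F.~Pakovich \cite{p1} solved it for the Chebyshev polynomials $P=T_n$. Pakovich and M.~Muzychuk \cite{pm} solved it for every $P$: each non-constant solution is a sum of solutions $\tilde Q(B)$, where $P=\tilde P(B)$, $B(a)=B(b)$, and $\tilde P,\tilde Q,B$ are polynomials. Three summands are enough \cite{p3}.

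The Abel equations arising from the center problem of Poincar\'e have trigonometric coefficients, and they lead to a harder question: {\it given a trigonometric polynomial $P$ and distinct $\alpha,\beta\in\C$, find all trigonometric polynomials $Q$ such that}
$$\int_\alpha^\beta P^i(\theta)\,dQ(\theta)=0,\qquad i\ge0.\eqno(1)$$
The problem of \cite{p1} is the case where $P=\cos n\theta$ and $Q$ is even.

We identify trigonometric polynomials with Laurent polynomials in $z=e^{i\theta}$, and degrees are those of rational functions of $z$. We always assume that $P$ has poles at both $0$ and $\infty$. This is automatic if $P$ is non-constant and {\it real}, that is, real for real $\theta$. Let $d$ be the greatest common divisor of the frequencies of $P$, so that $P=P_1(z^d)$. A Laurent polynomial $B$ is a {\it right factor} of $P$ if $P\in\C[B]$.

Each of the following conditions implies (1).
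\begin{enumerate}
\item[(I)] $Q\in\C[B]$ for a right factor $B$ with $B(\alpha)=B(\beta)$.
\item[(II)] No frequency of $Q$ is divisible by $d$, and $\beta-\alpha$ is a period of both $P$ and $Q$.
\item[(III)] No frequency of $Q$ is divisible by $d$, and $P$ is even and $Q$ is odd with respect to each of the points $\alpha,\beta$.
\end{enumerate}
For (I), change the variable to $B$. For (II), the integrand has no constant term, so its primitive has period $\beta-\alpha$. For (III), the integral is half of the integral over $[\alpha,2\beta-\alpha]$, to which (II) applies.

Earlier work concerns the segment $[0,2\pi]$, for which we denote the space of solutions by $S(P)$. It is described in \cite{p4} when the monodromy group of $P$ is doubly transitive. Pakovich, C.~Pech and A.~Zvonkin \cite{ppz} found a complex $P$ of degree $10$ for which (I) and (II) do not generate $S(P)$. A.~\'Alvarez, J.~L.~Bravo and C.~Christopher \cite{abc} found further examples and listed by computer the possible exceptions of degree at most $30$. They conjectured that there are no real exceptions, and proved this when the highest frequency of $P$ is prime or at most $15$.

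We solve (1) for every real $P$ and every segment, and we determine $S(P)$ for complex $P$.

\begin{theorem}
Let $P$ be real and let $\alpha\ne\beta$ be complex numbers. Then $Q$ satisfies (1) if and only if, up to an additive constant, it is a sum of solutions of types {\rm(I), (II), (III)}.
\end{theorem}

A residue calculation shows that $S(P)$ consists of the sums $Q_0(z)+Q_1(z^d)$, where $Q_0$ has no frequency divisible by $d$ and $Q_1\in S(P_1)$. So on $[0,2\pi]$ it is enough to treat $d=1$.

\begin{theorem}
Let $P$ have complex coefficients and $d=1$. Then $P$ has a right factor $B$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $B$ is indecomposable and $S(P)=\C[B]$.
\item[(b)] $B$ is indecomposable of degree at least $4$, $P\in\C[B^2]$, $B(c/z)=-B(z)$ for some $c\neq0$, and $S(P)=\C[B]+\C[z+c/z]$.
\item[(c)] $S(P)=S(B)$ and $\deg B\in\{9,10,16,24\}$.
\item[(d)] $S(P)=S(B)$, and $B$ is indecomposable of degree $r^2$, $r\ge5$. The branches of $B^{-1}$ form an $r\times r$ array such that $Q\in S(B)$ if and only if the array $Q(B^{-1}_{ij})$ has equal row sums and equal column sums.
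\end{enumerate}
If $P$ is real, then {\rm(a)} or {\rm(b)} holds.
\end{theorem}

In particular, the conjecture of \cite{abc} is true, and two composition terms suffice.

\begin{corollary}
Let $P$ be real. Then $Q\in S(P)$ if and only if $Q=Q_0+A_1(B_1)+A_2(B_2)$, where $Q_0$ has no frequency divisible by $d$, $A_1,A_2$ are polynomials, and $B_1,B_2$ are real right factors of $P$.
\end{corollary}

For example, for real $c>2$ the function $P=T_n(c+\cos\theta)$ is monotone on $[0,\pi]$. Hence $d=1$ and all its right factors are even, and Theorem 1 gives back the theorem of \cite{p1}. Type (III) cannot be omitted: $Q=\sin\theta$ solves (1) for $P=\cos3\theta$ on $[0,\pi]$, although $P(0)\ne P(\pi)$.

Case (c) involves finitely many monodromy groups, and for each of them Lemma 1 describes $S(B)$ by linear equations. Case (d) occurs for every $r\ge5$ (see 2.8). The exceptions tabulated in \cite{abc} have degrees $9,10,16,18,20,24,25,27,30$, in agreement with Theorem 2. We also prove that every solution of (1) lies in $S(P)$, and that Theorem 1 holds for complex $P$ in cases (a) and (b). For the remaining complex $P$, we do not obtain a full description on general segments.

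The proofs use the theorem of \cite{pm} and a theorem of P.~M\"uller \cite{mu}, which depends on the classification of finite simple groups. The passage to invariant subspaces follows \cite{pm,p4,abc}. The $p$-th power argument goes back to Schur and Wielandt \cite{w}, and the commutativity argument in 2.6 is modelled on Wielandt's treatment of dihedral groups. Comparing the actions of a normal subgroup on different blocks is a familiar method for composite maps; see for instance \cite{bkn}.

\section{Proofs.}

\subsection{Reduction.}
Let $n,m$ be the orders of the poles of $P$ at $\infty$ and $0$. Let $\Omega$ be the set of branches $z_i(t)$ of $P^{-1}$ near a large positive $t$, and $G$ the monodromy group. The loop around infinity gives an element $\sigma\in G$ with two cycles, $\Omega_\infty$ of length $n$ and $\Omega_0$ of length $m$.

Give $V=\C^\Omega$ the standard bilinear form. A {\it module} is a $G$-invariant subspace of $V$. It is {\it rational} if it is defined over $\Q$. For a module $U$, let $\cL(U)$ be the space of Laurent polynomials $Q$ with $(Q(z_i(t)))_i\in U$ for all $t$. By Galois theory, a $G$-endomorphism of $V$ takes $(Q(z_i))_i$ to $(\tilde Q(z_i))_i$ for some Laurent polynomial $\tilde Q$. Hence $\cL(U_1+U_2)=\cL(U_1)+\cL(U_2)$. We write $\St(X)$ for the space of functions with sum zero on a finite set $X$.

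Blocks of $G$ with more than one point are of two kinds \cite[\S2]{abc}. A block inside one cycle of $\sigma$ corresponds to a decomposition $P=\tilde P(z^e)$. A block meeting both cycles corresponds to a right factor $B$. In this case $\sigma$ permutes its translates cyclically, and its stabilizer induces on it the monodromy group of $B$. The functions constant on each translate form a module $V_B$ with $\cL(V_B)=\C[B]$. If $d=1$, there are no blocks of the first kind, and therefore
$$\text{every $G$-orbit on pairs of distinct branches meets }\Omega_\infty\times\Omega_0\text{ or }\Omega_0\times\Omega_\infty.\eqno(2)$$

If $P$ is real, then $n=m$, and $z\mapsto1/\bar z$ induces an involution $\tau$ of $\Omega$. It normalizes $G$, inverts $\sigma$, and exchanges the two cycles. Moreover, every right factor $B$ becomes real after a linear change, and then $P$ is a real polynomial in $B$ \cite[Theorem 2.1]{p5}.

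Let $W$ be the module generated by $v=m1_{\Omega_\infty}-n1_{\Omega_0}$. The $\sigma$-fixed vectors of $\St(\Omega)$ are the multiples of $v$. So $W$ is irreducible and has multiplicity one in $V$.

\begin{lemma}
There is a rational module $M\supseteq W$ such that the solutions of (1) form the space $\C+\cL(M^\perp)$. For the segment $[0,2\pi]$ one may take $M=W$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the image of the segment in the $z$-plane, $a$ and $b$ its ends, and $\lambda=\int_\gamma dz/z\ne0$. Put
$$\varphi_i=\frac{d}{dt}Q(z_i),\qquad \ell_i=\int_\gamma\frac{dz}{z-z_i}.$$
By partial fractions, $\int_\gamma dQ/(P-t)$ differs from $\langle\varphi,\ell\rangle$ by a polynomial in $t$. Expanding at $t=\infty$, we see that (1) holds if and only if $\langle\varphi,\ell\rangle$ is a polynomial.

The function $\ell_i$ is a logarithm of $f_i=(b-z_i)/(a-z_i)$, and $\ell\to\lambda1_{\Omega_0}$ as $t\to\infty$. Let $\Lambda$ be the rational module spanned by the vectors $({\rm ord}_xf_i)_i$, where $x$ runs over the places of the field $\C(z_i:i\in\Omega)$. It is zero if $a=b$. If $\langle\varphi,\ell\rangle$ is a polynomial, continuation around each $x$ gives $\varphi\perp\Lambda$. For an integer vector $\mu\perp\Lambda$ the function $\prod f_i^{\mu_i}$ is constant, so $\ell-\lambda1_{\Omega_0}\in\Lambda$.

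Thus (1) holds if and only if $\varphi\perp\Lambda$ and $\langle\varphi,1_{\Omega_0}\rangle$ is a polynomial. Since $\sum\varphi_i$ is a polynomial, the second condition says that $\langle\varphi,v\rangle$ is one. In that case it equals $\langle\varphi,gv\rangle$ for all $g\in G$, and it vanishes because $\sum_g gv=0$. Take $M=\Lambda+W$. The condition $\varphi\perp M$ means that the component of $Q$ in $\cL(M)$ is constant.
\end{proof}

In particular $S(P)=\cL(W^\perp)$, and this space contains all solutions of (1). For a block $\Delta$ of the second kind, let $W_\Delta\subset\C^\Delta$ be generated by $v|_\Delta$ under the stabilizer $G_\Delta$. It is the module $W$ of the corresponding right factor.

\begin{lemma}
Let $\Delta\subseteq\Delta^*$ be blocks of the second kind, and let $K\le G$ fix every translate of $\Delta$. Suppose that $W_{\Delta'}$ and $W_{\Delta''}$ have no common $K$-constituent whenever $\Delta',\Delta''$ are translates of $\Delta$ lying in different translates of $\Delta^*$. Then $S(P)=S(B^*)$, where $B^*$ corresponds to $\Delta^*$.
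\end{lemma}

\begin{proof}
The module $W$ lies in the direct sum of the translates of $W_{\Delta^*}$. These have no common $K$-constituents, so $W$ is the sum of its intersections with them. Hence $W$ contains $v|_{\Delta^*}$, and equals the whole direct sum. Now apply Lemma 1 to $P$ and to $B^*$.
\end{proof}

\subsection{Blocks of size two.}
Let $C$ be a finite cyclic group, and $C_p$ its subgroup of order $p$. Call $x\in\Q[C]$ {\it rational} if its coefficient $x(g)$ depends only on the order of $g$. Equivalently, all characters take rational values on $x$.

\begin{lemma}
Let $p$ be an odd prime dividing $|C|$, and let $x$ be rational with coefficients $0,\pm1$. Modulo $p$, the element $x^p$ is supported on elements of order prime to $p$. If it is congruent to a scalar, then $x+c$ is $C_p$-invariant for some integer $c$.
\end{lemma}

\begin{proof}
Modulo $p$, we have $x^p\equiv\sum x(g)g^p$, so the coefficient at $g^p$ is the sum of $x$ over $gC_p$. If $p^2$ divides the order of $g$, then $x$ is constant on this coset. Otherwise the coset consists of an element $g_0$ of order prime to $p$ and of $p-1$ elements with a common coefficient $x_1$. The sum is then $x(g_0)-x_1$ modulo $p$, which vanishes only if $x(g_0)=x_1$.
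\end{proof}

\begin{lemma}
Suppose that a transitive group has a unique minimal block system, with blocks of size two. Suppose also that it contains an element with two cycles, each meeting every block once. Then the space $V^-$ of functions with sum zero on every block is irreducible over $\Q$.
\end{lemma}

\begin{proof}
The group acts on $V^-$ by signed permutation matrices, and the given element permutes a basis cyclically. If $C$ is the group it generates, the commutant $E$ is therefore a subalgebra of $\Q[C]$. It is stable under applying an odd function to all coefficients.

Suppose $V^-$ is reducible. Idempotents of $\Q[C]$ are rational, so $E$ contains a rational $x\ne0$ with coefficients $0,\pm1$ and $x(1)=0$. Choose $x$ so that the subgroup $D$ generated by its support is minimal.

If an odd prime $p$ divides $|D|$, then $x^p$ is congruent to a scalar modulo $p$. Otherwise Lemma 3 and a suitable odd function of the residues would give an element with a smaller $D$. Hence some $x+c$ is $C_p$-invariant. If $D$ is a $2$-group, the same conclusion with $p=2$ follows directly from rationality.

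The image of $x+c$ is a non-zero invariant subspace of $V^-$ on which $C_p$ acts trivially. So does the normal closure of $C_p$. But the orbits of this normal closure are unions of blocks, so it fixes no non-zero vector of $V^-$.
\end{proof}

\subsection{Larger minimal blocks.}
We use the following consequence of the list in \cite[Theorem 3.3]{mu}. {\it A primitive group $H$ of degree $N\ge3$ containing an element $s$ with exactly two cycles is of one of the following types.}
\begin{enumerate}
\item[(M1)] $H=T\rtimes H_0$ is affine, with $T=\F_p^l$. Either $H_0$ has a non-trivial normal subgroup of order prime to $p$, or $H_0={\rm GL}_l(2)$, or $N=16$ and $s$ has type $(8,8)$, $(4,12)$ or $(2,14)$. The group is doubly transitive unless $N=16$ or $H={\rm AGL}_1(p)\wr S_2$.
\item[(M2)] $N=r^2$, $r\ge5$, and $H\le S_r\wr S_2$ is in product action.
\item[(M3)] $H$ is almost simple. Its socle is $A_5$ on $10$ points, which is primitive, or one of the doubly transitive groups $A_N$, ${\rm PSL}_l(q)$ on projective points, $M_{11}$ on $12$ points, $M_{12}$, $M_{22}$, $M_{24}$. For ${\rm PSL}_l(q)$ with $l\ge3$, either $(l,q)=(3,4)$ and $s$ has type $(7,14)$, or $q$ is odd, $l$ is even and $s$ has type $(N/2,N/2)$.
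\end{enumerate}

Until the end of 2.5, let $d=1$. Let $\Delta$ be a minimal block of size $N\ge3$, with $k$ translates and right factor $B$. Let $H$ be the primitive group induced on $\Delta$. Put $s=\sigma^k$, and let $K$ be the normal closure of $s$ in $G$. Then $K$ fixes every translate of $\Delta$. Since $G=G_\Delta\langle\sigma\rangle$, the induced group $K^\Delta$ is the normal closure of $s$ in $H$. We speak of the {\it Klein case} if $s$ has type $(2,2)$ on $\Delta$.

\begin{lemma}
Exclude the Klein case. If $W_\Delta$ and $W_{\Delta'}$ have a common $K$-constituent for a translate $\Delta'$, then $\Delta$ and $\Delta'$ are isomorphic $K$-sets. If $K^\Delta$ is imprimitive, then the cycles of $s$ on $\Delta$ have different lengths, and $\Delta=\Gamma_1\times\Gamma_2$ with $|\Gamma_1|=|\Gamma_2|$ and $W_\Delta=\St(\Gamma_1)\oplus\St(\Gamma_2)$.
\end{lemma}

\begin{proof}
An element of $S_r\wr S_2$ exchanging the factors has at least $r/2$ cycles, since its square is conjugate to some $(g,g)$. So if $H\le S_r\wr S_2$ with $r\ge5$, then $K^\Delta$ preserves both factors and is imprimitive.

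\smallskip\noindent{\it Imprimitive $K^\Delta$.} Here $H$ is of type (M1) or (M2). In type (M1), Clifford's theorem splits $T$ into at least two irreducible $K^\Delta$-modules of the same size $r$. If $r=2$, then $s$ is a translation and we are in the Klein case. So in both types $s$ acts coordinatewise on a product of sets of size $r\ge3$.

Counting cycles shows that there are exactly two coordinates. On one of them, $\Gamma_1$, the element $s$ is an $r$-cycle. On the other, $\Gamma_2$, it has two cycles of coprime, hence different, lengths. In type (M1) the two summands are not isomorphic, since $s$ is unipotent on only one of them. Thus $H$ permutes the two coordinates, and it exchanges them because it is primitive.

Let $\Gamma,\Gamma'$ be second coordinates of two translates of $\Delta$, with $s$-cycles $X,Y$ and $X',Y'$, where $|X|=|X'|$. Each of $X\times Y'$ and $Y\times X'$ is a single $s$-orbit. A $K$-orbit containing either of them has valency greater than $r/2$, so both lie in one $K$-orbit. Any other $K$-orbit $O$ lies in $(X\times X')\cup(Y\times Y')$.

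A $K$-invariant equivalence relation on $\Gamma$ whose classes lie in $X$ or in $Y$ is trivial, since $|X|$ and $|Y|$ are coprime. It follows that $O$ is a bijection, and that $O$ is the diagonal if $\Gamma=\Gamma'$. So $K$ is doubly transitive on every coordinate. As $v|_\Delta$ depends only on the second coordinate, $W_\Delta=\St(\Gamma_1)\oplus\St(\Gamma_2)$.

Two coordinates with isomorphic $K$-modules $\St$ are isomorphic $K$-sets. Indeed, applying $G$ we may assume that one of them is a second coordinate. Then so is the other, since only there does $\St$ contain an $s$-fixed vector, and the orbit $O$ gives the isomorphism.

The isomorphism classes of the $2k$ coordinates have equal size, and each lies in one of the two cycles of $\sigma$ on the coordinates. So they are the orbits of a single subgroup of $\langle\sigma\rangle$. Hence, if $\Delta$ and $\Delta'$ have one pair of isomorphic coordinates, they are isomorphic.

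\smallskip\noindent{\it Primitive $K^\Delta$.} Now $\bar K=K^\Delta$ is of type (M1) or (M3). Its non-trivial normal subgroups are transitive, so it acts faithfully on each constituent of $W_\Delta$. Thus $K$ has the same kernel on $\Delta$ and $\Delta'$. The translates with this kernel are permuted cyclically by some $\delta=\sigma^{k/u}$. This element induces an automorphism of $\bar K$ fixing $s$, and $\delta^u$ is conjugation by $s$. We are done if $\delta$ preserves the conjugacy class of point stabilizers.

If $N\in\{6,8,12\}$, then $\bar K$ is doubly transitive and we argue directly. A common constituent means that $K$ has two orbits on $\Delta\times\Delta'$. The valency $\kappa$ of either orbit satisfies $(N-1)\mid\kappa(\kappa-1)$, by counting common neighbours. As $N-1$ is prime, one of the orbits is a bijection.

For the other groups of type (M3), every automorphism preserves the class of point stabilizers, unless the socle is ${\rm PSL}_l(q)$ with $l\ge3$. For $\bar K=T\rtimes K_0$ the same is true if $H^1(K_0,T)=0$. This holds if $K_0$ has a non-trivial normal subgroup of order prime to $p$, and if $K_0={\rm GL}_l(2)$ with $l\ne3$ \cite{be}. Two cases remain.

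Let $N=16$, with $s$ of type $(8,8)$, $(4,12)$ or $(2,14)$. The linear part $\bar s$ has minimal polynomial $(X+1)^4$, $(X+1)^2(X^2+X+1)$, or $X+1$ times an irreducible cubic. Its centralizer in ${\rm GL}_4(2)$ is respectively $C_4\times C_2$, $\langle\bar s\rangle=C_6$, or $\langle\bar s\rangle=C_7$. The action of $\delta$ on $T$ lies in this centralizer. An automorphism of $\bar K$ that is trivial on $T$ is given by a cocycle with values in $T$, and so has order at most $2$. Hence the $2$-part of the order of $\delta$ is at most $8$, $4$ or $2$, which is the $2$-part of the order of $s$. So $u$ is odd. It also follows that $\delta$ has $2$-power order in ${\rm Out}(\bar K)$. Since $\delta^u$ is inner, so is $\delta$.

Finally, let the socle be ${\rm PSL}_l(q)$, with $l\ge3$ and $q=p^f$, and suppose that $\delta$ exchanges points and hyperplanes. Then $u$ is even. Let $\pi=7$ if $(l,q)=(3,4)$. Otherwise let $\pi$ be a prime modulo which $p$ has order $fl$; it exists by Zsigmondy's theorem. Some power $\rho$ of $s$ has order $\pi$, and it lies in a Singer group $\F_{q^l}^*/\F_q^*$.

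The normalizer of $\langle\rho\rangle$ in ${\rm Aut}({\rm PSL}_l(q))$ is generated by this Singer group, the map $x\mapsto x^p$, and an involutory duality that commutes with this map and inverts the Singer group. So $\delta$ acts on the Singer group by $x\mapsto x^{-p^j}$. Since $\delta$ fixes $\rho$, we have $p^j\equiv-1\pmod\pi$. This is impossible for $p=2$, $\pi=7$. Otherwise $j=fl/2$, and $\delta^2$ is a Singer element of the form $x^{1-q^{l/2}}$. Its order divides $q^{l/2}+1<N/2$. This is a contradiction, because $s$ is a power of $\delta^2$ and has order $N/2$.
\end{proof}

\subsection{Proof of Theorem 2 outside the Klein case.}
A block system with blocks of size two corresponds to a symmetry $P(c/z)=P(z)$. Since $d=1$, there is at most one. If there is no other minimal block system, Lemma 4 gives $W=V^-$, which is (a).

Otherwise choose $\Delta$ as in 2.3, and exclude the Klein case. The translates that are $K$-isomorphic to $\Delta$ form a block $\Delta^*$. By Lemmas 2 and 5 we may replace $P$ by $B^*$, chosen real if $P$ is real. So assume $\Delta^*=\Omega$.

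Suppose first that $\Delta=\Omega$. If $G$ is doubly transitive, then $W=\St(\Omega)$ and (a) holds. If not, then either $N\in\{9,10,16\}$, or $G\le S_r\wr S_2$ with $r\ge5$. These give (c) and, by Lemma 5, (d). If $P$ is real, the primitive group $\langle G,\tau\rangle$ contains the regular dihedral group $\langle\sigma,\tau\rangle$. It is therefore doubly transitive, by Wielandt's theorem \cite[Theorem 25.6]{w}. As $\tau v=-v$, it preserves $W$. So $W=\St(\Omega)$ and (a) holds.

Now let $k>1$. The points of $\Delta$ fixed by a stabilizer $K_x$, $x\in\Delta$, form a block of $H$. Since $K^\Delta$ is not regular, $x$ is the only such point. So the classes of points with equal $K$-stabilizers form a block system $X$, and each class meets each translate of $\Delta$ exactly once. Thus $\Omega=X\times Y$, where $Y$ is the set of translates. The group $K$ acts on $X$ as on $\Delta$, and trivially on $Y$.

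As $d=1$, the element $\sigma$ is a full cycle on both $X$ and $Y$. Therefore $\gcd(N,k)=2$ and $n=m$. Also $v$ is proportional to $\varepsilon_X\otimes\varepsilon_Y$, where $\varepsilon$ denotes the vector with alternating signs along the cycle.

By Lemma 5, $K$ is primitive on $X$. A primitive group of composite degree containing a full cycle is doubly transitive \cite[Theorem 25.3]{w}, and this applies to $\langle K,\sigma\rangle$ on $X$. The vector $\varepsilon_X$ spans the $s$-fixed vectors of $\St(X)$, so it generates an irreducible $K$-module. This module is $\sigma$-invariant, hence equal to $\St(X)$. Consequently $W=\St(X)\otimes U$, where $U$ is generated by $\varepsilon_Y$ under $G$.

Let $Y_0$ be a minimal block of $G$ on $Y$. The block $\{x\}\times Y_0$ meets both cycles of $\sigma$, so $k/|Y_0|$ is odd and $|Y_0|$ is even. Let $B_0$ be its right factor. The block $X\times Y_0$ gives inequivalent decompositions $A_1(B_0)=A_2(B)$, with indecomposable polynomials $A_1,A_2$ of even degrees $N$ and $|Y_0|$.

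Such equalities are classified in \cite{p2}; see also \cite[\S3]{p5}. After removing a common left factor, and up to linear changes, either $A_1,A_2$ have coprime degrees, or one has degree two, or both are Chebyshev polynomials, or one is $(z^2-1)^3$. In our situation this forces $|Y_0|=2$.

So the minimal block system on $Y$ is unique, and Lemma 4 applies to $Y$ with the element $\sigma^2$. It gives $U=V^-$, that is, $W^\perp=V_B+V_{B_0}$. Normalize $B_0=z+c/z$ and $A_2=z^2$. Then $B^2$ is invariant under $z\mapsto c/z$ and $B$ is not, so (b) holds.

\subsection{Proof of Theorem 2 in the Klein case.}
Here $K^\Delta$ is the Klein four-group. For $i\in\Z/k$, the space $W_{\sigma^i\Delta}$ is the sum of three lines. On them $K$ acts by distinct characters $\chi_i,\psi_i,\psi'_i$ with trivial product. We number them so that $\chi_i(s)=1$ and $\sigma$ raises the index by one. The group $G$ permutes these $3k$ lines transitively.

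Join two translates of $\Delta$ if they share a character. By Lemma 2, we may assume that this graph is connected. If $k=1$ then (a) holds, so let $k>1$.

Let $f$ be the number of translates having the same three characters as $\Delta$. Their union is a block with right factor $A(B)$, where $\deg A=f$. We claim:
$$\text{if }f>1,\text{ then }f\in\{2,4,6\}\text{ and }\sigma^{k/f}\text{ exchanges }\psi_0\text{ and }\psi'_0.\eqno(3)$$

The stabilizer of this block acts transitively on the three characters. This defines a connected three-sheeted covering, whose pullback by $A$ is the cubic resolvent of $B$. Let the covering have $\nu_2$ finite branch points with a transposition and $\nu_3$ with a $3$-cycle. Its monodromy $\sigma^{k/f}$ at infinity fixes $\chi_0$. By the Riemann--Hurwitz formula, $\nu_2+2\nu_3\ge3$, and this monodromy is a transposition exactly when $\nu_2$ is odd.

Let $r_2$ be the number of $A$-preimages of the $\nu_2$ points that have odd multiplicity. Let $r_3$ be the number of $A$-preimages of the $\nu_3$ points whose multiplicity is prime to $3$. These preimages are the finite branch points of the resolvent. The total ramification of $B$ over finite points is $4$, so $r_2+2r_3\le4$. That of $A$ is $f-1$, so
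$$f-1\ge\tfrac12(\nu_2f-r_2)+\tfrac23(\nu_3f-r_3).$$
Hence
$$f\left(\tfrac12\nu_2+\tfrac23\nu_3-1\right)\le\tfrac12r_2+\tfrac23r_3-1\le1.\eqno(4)$$
For $f>1$ this leaves only $(\nu_2,\nu_3)=(0,2),(3,0),(1,1)$. In the first case $r_2=0$, and (4) gives $f=1$. The other two give $f\le2$ and $f\le6$. In them $\sigma^{k/f}$ acts as a transposition, and $f$ is even because $s$ fixes the characters. This proves (3).

Consider the subgroups $D=\{i:\chi_i=\chi_0\}$ and $D'=\{i:\psi_i=\psi_0\}$ of $\Z/k$. Every character occurs on $|D|$ of the lines. If $\psi_0$ differed from all $\psi'_j$, we would have $D'=D$. Then (3) would give $|D|=f=1$, contradicting connectedness. So $\psi_0=\psi'_j$ for some $j$. Thus $D'$ has index two in $D$, and $f$ equals $|D|$ or $|D'|$.

{\it Suppose $f=|D'|$.} Then (3) gives $f=1$, and therefore $j\ne0,k/2$. Our graph is the cubic circulant with steps $\pm j$ and $k/2$, and $G$ is transitive on its edges. Unless $4j=0$ or $3j=k/2$, an edge with step $k/2$ lies in two $4$-cycles, while an edge with step $j$ lies in only one. Since the graph is connected, it follows that $k=4$ or $6$. So (c) holds.

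This cannot happen for real $P$. Indeed, multiplying $\tau$ by a power of $\sigma$, we may assume that it preserves $\Delta$. It acts there as a double transposition, so it sends $\psi_i,\psi'_i$ to $\psi_{-i},\psi'_{-i}$. Then $\psi'_j=\psi_0=\psi'_{-j}$, which forces $2j=0$.

{\it Suppose $f=|D|$.} Then $k=f\in\{2,4,6\}$. If $k=2$, the normal subgroup $G_\Delta$ is doubly transitive on both blocks. If it acts on them with different characters, Lemma 2 gives (a). Otherwise the blocks are isomorphic $G_\Delta$-sets, by the count in Lemma 5 with $N-1=3$. The argument of 2.4, with $G_\Delta$ in place of $K$, then gives (b).

If $k=4$ or $6$, then (c) holds. Here $(r_2,r_3)=(2,1)$ or $(4,0)$, and the first inequality in (4) is an equality. So $A$ has just two finite critical values, of types $(2,1,1),(3,1)$ or $(2,1,1,1,1),(3,3)$. The $r_2+r_3$ points above are all the finite critical values of $B$.

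If $P$ were real, we could take $A$ and $B$ real. Up to real linear changes, $A$ would be $3y^4-4y^3$ or the cube of a quadratic polynomial. In both cases the $r_2$ points are non-real; in the first they are the roots of $3y^2+2y+1$. So $B$ would have at most one real critical value. This is impossible, since $B$ has a maximum and a minimum on the unit circle. Theorem 2 is proved. \qed

\subsection{Odd functions for $d=2$.}
For $j\in\Z/d$, let $V_j$ be the eigenspace of the rotation $z\mapsto e^{2\pi i/d}z$ for which $\cL(V_j)=z^j\C[z^d,z^{-d}]$. It is a sum of lines $V_j(w)$, one for each branch $w$ of $P_1^{-1}$. Let $G_1$ be the monodromy group of $P_1$.

\begin{lemma}
Let $P$ be real with $d=2$, and let $U\subseteq V_1$ be a rational module. Then either $z\in\cL(U)$, or $U$ is a sum of modules each contained in $V_B$ for some right factor $B$.
\end{lemma}

\begin{proof}
The group $G$ acts on $V_1$ by signed permutation matrices lying over $G_1$. So the entries of a $G$-endomorphism are constant up to sign on each $G_1$-orbit on pairs.

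Put $C=\langle\sigma\rangle$. Its involution $\iota$ acts as $z\mapsto-z$. The rational points of $V_1$ form a free module of rank two over $R=\Q[C]/(1+\iota)$, with two generators exchanged by $\tau$. Write a rational $G$-endomorphism $x$ as a $2\times2$ matrix $(x_{ij})$ over $R$. The map $\tau x^T\tau$ also commutes with $G$, and its matrix is obtained by exchanging $x_{11}$ and $x_{22}$. By (2) for $P_1$, the difference $x-\tau x^T\tau$ is a scalar. Its trace is zero, so
$$x_{11}=x_{22}.\eqno(5)$$
Applying (5) to a product $xy$ gives $x_{12}y_{21}=x_{21}y_{12}$. Hence all $G$-endomorphisms of $V_1$ commute.

Suppose that $P_1$ has a right factor of degree two. Then $P$ has a symmetry $z\mapsto c/z$, which commutes with the projector onto $U$. So $U$ splits into its intersections with $V_{z+c/z}$ and $V_{z-c/z}$, as required.

Otherwise, by Theorem 2, $S(P_1)=\C[B_1]$ with $\deg B_1=2h\ge4$. The complement of $V_{B_1}$ is then irreducible of multiplicity one. So each non-diagonal $G_1$-orbit on pairs is either the set of all pairs of distinct points in a common block, or a union of products of two blocks. Among the positions of the coefficients of $x_{11}$, such an orbit contains either $C_h\setminus\{1\}$ or a whole coset of $C_h$, the subgroup of order $h$ in $C/\langle\iota\rangle$.

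We may assume $U\ne0,V_1$. Let $e$ be the orthogonal projector onto $U$. Each character $\chi$ of $R$ turns $e$ into an idempotent $2\times2$ matrix, so $\chi(e_{11})\in\{0,\frac12,1\}$ by (5). Thus $e_{11}$, viewed as an element of $\Q[C]$ that changes sign under $\iota$, is rational. If $4$ divides the order of $g$, then $g$ and $\iota g$ have the same order, so $e_{11}(g)=0$. Hence $e_{11}$ lies in the group algebra of the odd part of $C$. Since $e$ is not scalar, the description of the orbits shows that $h$ is odd. Fix a prime $p\mid h$.

Form $x$ from $e$ by replacing the off-diagonal entries of one given non-zero absolute value by their signs, and all other entries by zero. It commutes with $G$. By (5), $x=x_{11}I+y$ with $y$ antidiagonal over $R$. So $(x^p)_{11}\equiv x_{11}^p\pmod p$. By Lemma 3, this vanishes modulo $p$ at elements of order divisible by $p$. Every non-diagonal orbit contains such an element, so $x^p$ is scalar modulo $p$. Now apply the second part of Lemma 3 and sum over the absolute values. We find that $e_{11}-c$ is $C_p$-invariant for some $c$, and necessarily $c\in\{0,\frac12,1\}$.

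Suppose $c=\frac12$, and put $y=2e-I$, so that $y^2=I$. The character values of $y_{11}$ are $0,\pm1$, so its coefficients have odd denominators. The same then holds for all entries of $y$. Modulo $2$ the signs disappear, and $y$ is constant on each $G_1$-orbit. As $y_{11}$ is $C_p$-invariant, its diagonal entry agrees with the other entries of the same block. So $y$ is constant modulo $2$ on every product of two blocks. The blocks have even size, so $y^2\equiv0\pmod2$, a contradiction.

If $c=0$, then $C_p$ acts trivially on $U$, and so does its normal closure. The orbits of the latter have size at least $3>d$, so they are blocks of the second kind. Thus $U\subseteq V_B$ with $\deg B\ge3$.

If $c=1$, the same holds for the complement $U'$ of $U$ in $V_1$. The component of $z$ in $\cL(U')$ is odd and is $O(t^{1/n})$ on all branches. So it is a combination of $z$ and $1/z$. It also lies in $\C[B]$, hence is zero. Therefore $z\in\cL(U)$.
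\end{proof}

\subsection{Proof of Theorem 1.}
Put $a=e^{i\alpha}$, $b=e^{i\beta}$, and $U=M^\perp$ with $M$ from Lemma 1. First note that a solution of the form $\tilde Q(B)$, where $P=A(B)$, satisfies $\int_{B(a)}^{B(b)}A^i\,d\tilde Q=0$ for all $i\geq 0$. Either $B(a)=B(b)$, or the theorem of \cite{pm} applies. In both cases $\tilde Q(B)$ is a constant plus a sum of solutions of type (I).

\smallskip\noindent{\it The case $d=1$.} We use only that (a) or (b) holds. In case (a), $U\subseteq W^\perp=V_B$, and we are done. In case (b), $U\subseteq V_B+V_{B_0}$ with $B_0=z+c/z$. The group $K$ of 2.3 is transitive on each block of $B$. So averaging over $K$ is a projection onto $V_B$ that preserves every module. Hence $U=(U\cap V_B)+(U\cap V_{B_0})$, and we are done again.

\smallskip\noindent{\it The case $d>1$.} Put $\zeta=e^{2\pi i/d}$. The element $\rho=\sigma^{n/d}$ acts on $V_j(w)$ by $\zeta^{j}$ or $\zeta^{-j}$, according to the cycle containing $w$. So $U$ is the sum of its intersections with the modules $V_j+V_{-j}$, and we treat these separately.

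For $j=0$, substitute $z^d$ for the variable and use the case $d=1$. For $j=d/2$, substitute $z^{d/2}$ and apply Lemma 6. Either the solutions reduce to type (I), or $z^{d/2}$ is a solution. In the latter case (1) with $i=0$ gives $a^{d/2}=b^{d/2}$, and all of $\cL(V_{d/2})$ is of type (II).

Let $2j\ne0$. The normal closure of $\rho$ acts on each line $V_j(w)$ by a character. If two of these characters agree, then the corresponding branches lie in the same cycle after applying any element of $G_1$. By (2) the branches coincide. So $V_j$ is irreducible. If $V_j\subseteq U$, then (1) with $i=0$ gives $a^r=b^r$ for all $r\equiv j\pmod d$, and $\cL(V_j)$ is of type (II). The same applies to $V_{-j}$.

It remains to consider the case where $U\cap(V_j+V_{-j})$ is the graph of an isomorphism $V_j\to V_{-j}$. Comparing characters, we find branches $w,w'$ that lie in different cycles after applying any element of $G_1$. Since $n=m$, the product $ww'$ has no zeros or poles, and so is constant. After rescaling $z$, which preserves the three types, we get $P(1/z)=P(z)$. By Schur's lemma there is $\mu\ne0$ such that the corresponding solutions are
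$$Q(z)=F(z)+\mu F(1/z),\qquad F\in\cL(V_j).$$
For $F=z^r$, condition (1) with $i=0$ reads
$$(a^r-b^r)\left(1-\mu(ab)^{-r}\right)=0,\qquad r\equiv j\pmod d.$$
The set of $r$ for which one given factor vanishes is empty, a single point, or an arithmetic progression. So either one factor always vanishes, or the two factors vanish alternately.

If the first factor always vanishes, then $Q$ is of type (II). If the second always vanishes, then $P$ and $Q$ are invariant under $z\mapsto ab/z$. So $Q$ is of type (I), with $B=z+ab/z$. If they alternate, then $(a/b)^d=(ab)^d=-1$. Hence $a^{2d}=b^{2d}=1$ and $\mu=-a^{2j}=-b^{2j}$. The maps $z\mapsto a^2/z$ and $z\mapsto b^2/z$ then preserve $P$ and change the sign of $Q$, so $Q$ is of type (III). \qed

\subsection{Examples for case (d).}
Let $r=\mu+\nu\ge5$, with $\mu,\nu$ positive and coprime, and put $F(X)=X^\mu(1-X)^\nu$. Define an unordered pair $\{x,y\}$ by
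$$xy=z^\nu,\qquad(1-x)(1-y)=z^{-\mu}.$$
Then $F(x)F(y)=1$. The function $P=F(x)+F(y)$ is symmetric in $x,y$, so it is a Laurent polynomial in $z$. If $t=u+1/u$, the fibre $P^{-1}(t)$ is the $r\times r$ array $F^{-1}(u)\times F^{-1}(1/u)$.

The polynomial $F$ has monodromy group $S_r$. Apart from $0$ and $\infty$, it has one critical value $u_0\in(0,1)$, which gives a transposition. Since $u_0\ne1/u_0$, we get $G=S_r\wr S_2$. So $P$ is indecomposable and falls under (d).

The roots of $F(X)=u$ have sum $\nu$. Hence $(x-\nu/r)(y-\nu/r)$ has zero row and column sums. Up to a linear change, this function is
$$Q=\mu z^\nu+\nu z^{-\mu}.$$
Thus $Q\in S(P)$. It is not a sum of solutions of types (I) and (II), because $P$ is indecomposable and $\deg Q<\deg P$.

\subsection{Proof of the corollary.}
Every $Q$ of the stated form lies in $S(P)$, by (I) and (II). Conversely, write $Q\in S(P)$ as $Q_0(z)+Q_1(z^d)$ with $Q_1\in S(P_1)$. Since $P_1$ is real, Theorem 2 expresses $Q_1$ as a sum of polynomials in at most two right factors of $P_1$. As recalled in 2.1, these factors can be chosen real. Substituting $z^d$ into them gives $B_1$ and $B_2$. \qed

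\end{document}
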